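\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Unif}{\mathsf{Unif}(0,1)}
\newcommand{\simiid}{\stackrel{\mathrm{iid}}{\sim}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Dis}{\mathsf{Dis}}

\title{Conformal Prediction with Independent Errors\\ in Sequential Model Training}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce \emph{Cascade Conformal Prediction} (cascade-CP), which attaches prediction sets to a model while it is being trained on a data stream. Online full conformal prediction has a property much stronger than marginal coverage: its errors are i.i.d.\ Bernoulli$(\alpha)$. It pays for this by refitting the model for every candidate response. The rolling method of Cheng, Liang and Barber avoids both refitting and data splitting, but guarantees coverage only at level $1-2\alpha$.

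We show that the exact joint law can be kept for an arbitrary learner and exchangeable data, at an expected cost of one model update per observation. The method passes each observation through a sequence of buffers and exchanges it, in each, for a stored point of matching rank. For i.i.d.\ data and any learner, the resulting sets lie between two nearby level sets of the current model. If the learner converges, the method trains on all but a vanishing fraction of the data and is calibrated as accurately as if all the data had been held out, with the optimal constant. Versions with group-conditional and localized coverage remain exact. Finally, we prove that a method confined to the original training trajectory cannot combine independent p-values, root-$n$ accuracy, and a prompt response to changes in the model.
\end{abstract}

\section{Introduction}

Predictive models are increasingly trained while they are in use: each observation is first predicted and then becomes training data. Conformal prediction was originally formulated in this online protocol, and its basic theorem describes the entire sequence of predictions. For exchangeable data $Z_1,Z_2,\dots$, the smoothed full conformal sets $\mc C_1,\mc C_2,\dots$ satisfy
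\begin{equation}\label{eq:goal}
\ind\{Z_1\notin\mc C_1\},\ \ind\{Z_2\notin\mc C_2\},\ \dots\ \simiid\ \mathsf{Bernoulli}(\alpha);
\end{equation}
see \cite{vovk02,vgs05} and \cite[Chapter 8]{abb-book}. Thus the number of errors in any fixed period is exactly binomial. The same independence, stated for p-values, underlies conformal test martingales and distribution-free change detection \cite{vovk21,br26}.

Full conformal prediction refits the model at every time and for every candidate response, which rules it out for large models. Cheng, Liang and Barber \cite{clb26} recently asked what can be guaranteed by reusing the training that takes place anyway. Their rolling conformal prediction method (rolling-CP) uses every observation for both calibration and training and allows any learner. Its marginal coverage is at least $1-2\alpha$, and they show that this factor of two is tight for their method. In particular, it does not satisfy~\eqref{eq:goal}.

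We therefore ask: \emph{Can the exact law~\eqref{eq:goal} be obtained for an arbitrary learner, at the cost of ordinary sequential training, with essentially all of the data serving both to train and to calibrate?} We show that it can, using a method that we call \emph{Cascade Conformal Prediction}, or cascade-CP.

\subsection{Setting and background}

The observations $Z_t=(X_t,Y_t)$ lie in a standard Borel space $\mc Z$, and we write $Z_{<t}=(Z_1,\dots,Z_{t-1})$. A \emph{learner} is any measurable rule that assigns a score function $s(\cdot\,;L):\mc Z\to\R$ to each finite list $L$ of data points. Large scores indicate poor fit. The learner may depend on the order of $L$, as stochastic gradient descent does. Randomized learners are covered by conditioning on the seed. Appending one point to $L$ counts as one \emph{update}.

At time $t$ we construct a function $p_t(\cdot)$ from $Z_{<t}$ and report $\mc C_t=\{z:p_t(z)>\alpha\}$. Writing $p_t=p_t(Z_t)$, our aim is
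\begin{equation}\label{eq:goal-p}
p_1,p_2,\dots\ \simiid\ \Unif,
\end{equation}
which gives~\eqref{eq:goal} for every $\alpha\in(0,1)$.

To break ties, each observation receives an independent $\Unif$ \emph{tag}. The tag is drawn before the prediction is made, stays with the observation, and is hidden from the learner. We use the same symbols for a point and its tagged version, and ignore the null event that two tags coincide. For a score $s$, write $z'\succ_s z$ if $s(z')>s(z)$, or if the scores are equal and $z'$ has the larger tag. For a finite set $B$, let
\[
\rank_s(z;B)=1+\#\{z'\in B:z'\succ_s z\}.
\]

\paragraph{Background: online calibration of a fixed score.}
Given a score $s$ and a calibration set $B$, the smoothed conformal p-value of $z$ is
\begin{equation}\label{eq:split}
\frac{\rank_s(z;B)-V}{|B|+1},\qquad V\sim\Unif .
\end{equation}
If $s$ is fixed and each observation joins $B$ after it is predicted, then~\eqref{eq:goal-p} holds. If $B$ is instead kept as a permanent holdout set, successive p-values are dependent \cite{bates23}. This creates a conflict for sequential training. The usual route to independence puts each new point in the calibration set, but once the model has been trained on that point, its score is no longer comparable with the score of a test point.

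\subsection{The cascade conformal prediction method}

The method is built from one operation. Given a set $B$, an incoming point $z$, and two scores $s$ and $s'$, the \emph{rank exchange} returns
\[
\mathsf{Ex}(z,B;s,s')=\text{the $r$-th largest point of $B\cup\{z\}$ under $s'$},\qquad\text{where } r=\rank_s(z;B).
\]
The returned point leaves, and the other $|B|$ points form the new set $B$. The outgoing point is as extreme under $s'$ as the incoming point was under $s$. If the scores agree, or if $B$ is empty, then $z$ itself is returned.

A cascade has $K$ levels. Level $k$ holds a \emph{buffer} $B_k$ and a \emph{training list} $L_k$, both initially empty, and uses the score $s_k=s(\cdot\,;L_k)$. The user chooses \emph{stopping levels} $J_1,J_2,\dots\in\{1,\dots,K\}$, independently of the data and of all other randomness. At time $t$, with $J=J_t$ and a fresh $V_t\sim\Unif$, cascade-CP takes three steps.
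\begin{enumerate}
\item \textbf{Exchange.} Set $W_K=Z_t$. For $k=K,K-1,\dots,J+1$, set $W_{k-1}=\mathsf{Ex}(W_k,B_k;s_k,s_{k-1})$.
\item \textbf{Calibrate.} Output
\[
p_t=\frac{\rank_{s_J}(W_J;B_J)-V_t}{|B_J|+1}.
\]
\item \textbf{Update.} Add $W_J$ to $B_J$. For each $k>J$, replace $B_k$ by $(B_k\cup\{W_k\})\setminus\{W_{k-1}\}$ and append $W_{k-1}$ to $L_k$.
\end{enumerate}
The value $p_t(z)$ is obtained by running Steps 1 and 2 with $z$ in place of $Z_t$. These steps involve no training.

At all times $L_k$ is an ordering of $B_1\cup\dots\cup B_{k-1}$. A point in $B_k$ is therefore a calibration point for the model at level $k$ and a training point for every model above it. The new observation is judged by the best-trained model $s_K$. The exchanges then translate this judgment to the scale of a less-trained model, for which more calibration points are available.

We write $m_k=|B_k|$, and all of $m_k,B_k,L_k,s_k$ refer to the moment just before the step under discussion. The sizes $m_k$ are determined by the stopping levels. We also allow $K=\infty$. In that case all levels above $\max_{i\le t}J_i$ have empty buffers and hold the list $Z_{<t}$, so the step may begin at any one of them, and $s_K$ means $s(\cdot\,;Z_{<t})$.

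\paragraph{Organization and preview of main results.}
Section~\ref{sec:examples} describes two concrete cascades and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} proves the main result: for exchangeable data and every learner,
\[
p_1,\dots,p_n\simiid\Unif .
\]
It also gives training-conditional and localized guarantees. Section~\ref{sec:stability} shows that, for convergent learners, calibration is optimal to first order. Section~\ref{sec:barrier} proves a limitation of all methods that use only the original training trajectory, and Section~\ref{sec:discussion} concludes. The Appendix contains the remaining proofs and an extension to data collected with feedback.

\subsection{Examples of cascades}\label{sec:examples}

\begin{example}[The one-pass cascade]\label{ex:three}
Let $K=3$ and draw the stopping levels independently, with
\[
\P(J_t=1)=\P(J_t=3)=\eta_t,\qquad \P(J_t=2)=1-2\eta_t ,
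\]
where $\eta_t\le 1/3$ decreases to zero. A default choice is $\eta_t=1/\log(t+20)$. The main model $s_3$ is trained on $t-o(t)$ points, and the main buffer $B_2$ also holds $t-o(t)$ points. The auxiliary model $s_2$ is trained on $o(t)$ points, and $s_1$ is never trained. Step $t$ makes $3-J_t$ updates, so the expected number of updates per observation is exactly one. No model is restarted or sees any point twice.
\end{example}

\begin{example}[The geometric cascade]\label{ex:geo}
Let $K=\infty$ and draw the stopping levels independently with $\P(J_t=k)=2^{-k}$. There are no tuning parameters. At time $t$ the expected number of models to be maintained is $O(\log t)$. The top score is $s(\cdot\,;Z_{<t})$, trained on the whole history in its original order.
\end{example}

\subsection{Related work}\label{sec:related}

The closest work is \cite{clb26}, from which we take the problem and the comparison-based view of stability, and Vovk's theorem \cite{vovk02}, which supplies the target~\eqref{eq:goal}. The online inductive conformal predictors of \cite[Section 4.1]{vgs05} also have independent errors. They retrain at prescribed times and restart from an empty calibration set each time, so training and calibration divide the data between them. Cross-conformal prediction and the jackknife+ \cite{vovk15,bcrt21} reuse the data but lose a factor of two in their guarantees. Cho and Awan \cite{ca26} study the reuse of training data for calibration when training is differentially private.

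Adaptive conformal inference \cite{gc21} and its successors control the long-run frequency of errors on arbitrary sequences. Results for scores trained online on independent data are given in \cite{abb-decay,lrc26}. Scharfstein and Kuchibhotla \cite{sk26} obtain coverage at stopping times, refreshing the score at geometrically spaced times. These guarantees are of a different kind and do not determine the joint law of the errors.

Several of our ingredients have precedents. Lemma~\ref{lem:exchange} is analogous to Burke's theorem \cite{burke56}, in which a queue emits a stream that has the law of its input and is independent of the queue's current state. Comparing a chain of models, with fewer samples for pairs that are closer together, is the idea behind multilevel Monte Carlo \cite{giles08}, and geometric levels are familiar from skip lists \cite{pugh90}. Lemma~\ref{lem:poly} is the classical completeness argument of Halmos \cite{halmos46}. Our extensions use the weighted ranks of \cite{tbcr19} and the randomized localization of \cite{hb25}.

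\section{Main results}\label{sec:main}

No result in this section places any condition on the learner.

\subsection{Independence guarantee}

\begin{theorem}[Independent errors]\label{thm:main}
Let $Z_1,\dots,Z_n$ be exchangeable. For any learner, any $K$, and any choice of stopping levels, cascade-CP satisfies
\[
p_1,\dots,p_n\simiid\Unif .
\]
In particular, for each $\alpha\in(0,1)$ the events $\{Z_t\notin\mc C_t\}$, $t\le n$, are independent and have probability exactly $\alpha$.
\end{theorem}

We first treat i.i.d.\ data. Call a random set an \emph{i.i.d.\ sample} if it is distributed as the set of values of a fixed number of independent draws from the data distribution $P$. The key fact is that a rank exchange does not change any distribution.

\begin{lemma}\label{lem:exchange}
Let $s,s'$ be fixed scores, let $B$ be an i.i.d.\ sample of size $m$, and let $W\sim P$ be independent of $B$. Put $S=B\cup\{W\}$ and $W'=\mathsf{Ex}(W,B;s,s')$. Then $\rank_s(W;B)$ is uniform on $\{1,\dots,m+1\}$ and independent of $S$, and
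\[
(S\setminus\{W'\},\,W')\eqd(B,W).
\]
\end{lemma}

\begin{proof}
Given $S$, the point $W$ is uniform on $S$. Ranking by either score is a bijection from $S$ to $\{1,\dots,m+1\}$. Hence, given $S$, the rank is uniform and $W'$ is uniform on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, special case (i.i.d.\ data)]
Condition on the stopping levels. If $K=\infty$, replace it by $1+\max_{t\le n}J_t$.

For each level $k$ we define a $\sigma$-field $\mc G_k(t)$, which records what has been revealed below the buffer $B_k$ before step $t$. Let $\mc G_k(1)$ be trivial. With $W_{k-1}$ denoting the point that leaves level $k$ at step $t$, set
\begin{equation}\label{eq:fields}
\mc G_k(t+1)=\begin{cases}\mc G_k(t)\vee\sigma(W_{k-1},V_t),&k>J_t,\\ \mc G_k(t)\vee\sigma(p_t),&k\le J_t.\end{cases}
\end{equation}
We prove by induction on $t$ that, before step $t$ and for every $k$:
\begin{itemize}
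\item[(a)] $\mc G_1(t)\subseteq\dots\subseteq\mc G_K(t)$, and the values $p_1,\dots,p_{t-1}$, the buffers $B_1,\dots,B_{k-1}$, and the lists $L_1,\dots,L_k$ are $\mc G_k(t)$-measurable;
\item[(b)] $B_k$ is an i.i.d.\ sample and is independent of $\mc G_k(t)$.
\end{itemize}
Both are trivial at $t=1$. Assume them at time $t$ and write $J=J_t$.

If $k>J$, everything that happens below level $k$ at step $t$, including $p_t$, is a function of $W_{k-1}$, $V_t$, and the buffers and lists below level $k$. If $k\le J$, the buffers and lists named in (a) do not change. This gives (a) at time $t+1$.

Next we show, for $k=K,K-1,\dots,J$ in turn, that
\begin{equation}\label{eq:fresh}
W_k\sim P\ \text{ and }\ W_k\text{ is independent of }\mc G_k(t)\vee\sigma(B_k).
\end{equation}
This holds for $W_K=Z_t$. Suppose it holds for some $k>J$. Conditionally on $\mc G_k(t)$, the scores $s_k$ and $s_{k-1}$ are fixed by (a), and Lemma~\ref{lem:exchange} applies by (b). So the updated buffer is an i.i.d.\ sample, $W_{k-1}\sim P$, and these two are independent of each other and jointly independent of $\mc G_k(t)$. Since $V_t$ is independent of all three, (b) holds at time $t+1$ for this $k$. Since $\mc G_k(t)\supseteq\mc G_{k-1}(t)\vee\sigma(B_{k-1})$, we also obtain~\eqref{eq:fresh} for $k-1$.

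Finally, consider level $J$. By (b) and~\eqref{eq:fresh}, the updated buffer $S=B_J\cup\{W_J\}$ is an i.i.d.\ sample independent of $\mc G_J(t)$. By Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:unif}
p_t\sim\Unif\ \text{ and }\ p_t\text{ is independent of }\mc G_J(t)\vee\sigma(S).
\end{equation}
This gives (b) at time $t+1$ for $k=J$. It also gives (b) for $k<J$, because $\mc G_k(t)\vee\sigma(B_k)\subseteq\mc G_J(t)$. The induction is complete. By (a) and~\eqref{eq:unif}, each $p_t$ is uniform and independent of its predecessors.
\end{proof}

The proof shows that each point appended to $L_k$ has law $P$ and is independent of the current $L_k$. Hence, given the stopping levels,
\begin{equation}\label{eq:lists}
\text{every training list $L_k$ is an i.i.d.\ sequence from $P$.}
\end{equation}
The cascade reorders the data in a way that depends on their values, yet each model has exactly the law that it would have under ordinary sequential training.

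\subsection{Proof of Theorem~\ref{thm:main} via symmetrization}

Exact identities pass from i.i.d.\ data to exchangeable data through the following lemma.

\begin{lemma}\label{lem:poly}
Let $g:\mc Z^n\to\R$ satisfy $\int g\,dP^n=0$ for every finitely supported $P$. Then for every $z_1,\dots,z_n$, the sum of $g(z_{\sigma(1)},\dots,z_{\sigma(n)})$ over all permutations $\sigma$ is zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a Borel set $E\subseteq[0,1]^n$, let $g(z_1,\dots,z_n)$ be the probability that $(p_1,\dots,p_n)\in E$ when the method is run on $z_1,\dots,z_n$, minus the volume of $E$. The probability is over the tags, the $V_t$, and the stopping levels. The special case holds for every $P$, so Lemma~\ref{lem:poly} shows that the symmetrization of $g$ vanishes. Thus $\E[g(Z_1,\dots,Z_n)]=0$ for exchangeable data.
\end{proof}

\subsection{Training-conditional and time-uniform guarantees for i.i.d.\ data}

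For i.i.d.\ data we can compare the realized set with the one that an analyst who knew $P$ would use. For a score $s$, define the \emph{ideal p-value} and the \emph{ideal set} by
\[
u_s(z)=\P_{Z\sim P}(Z\succ_s z),\qquad \mc C^\star(s)=\{z:u_s(z)>\alpha\}.
\]
The function $u_s$ is nonincreasing in the order $\succ_s$, and because of the tags, $u_s(Z)\sim\Unif$ when $Z\sim P$.

\begin{theorem}[Uniform approximation of the ideal p-value]\label{thm:sandwich}
Let the data be i.i.d., let $K<\infty$, and condition on the stopping levels. For every $t$ and $\delta\in(0,1)$, with probability at least $1-\delta$ over the first $t-1$ steps,
\[
\sup_{z}|p_t(z)-u_{s_K}(z)|\le\varepsilon_t:=\sum_{k=J_t}^K\sqrt{\frac{2\log(4K/\delta)}{m_k}}
\]
for every value of $V_t$. On this event, simultaneously for all $\alpha$,
\[
\{u_{s_K}>\alpha+\varepsilon_t\}\subseteq\mc C_t\subseteq\{u_{s_K}>\alpha-\varepsilon_t\},
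\]
and the probability of $Z_t\notin\mc C_t$ given the past lies in $[\alpha-\varepsilon_t,\alpha+\varepsilon_t]$.
\end{theorem}

In the one-pass cascade with the default $\eta_t$, a Chernoff bound shows that almost surely every buffer eventually holds at least $t\eta_t/4$ points. Taking $\delta=(t+1)^{-2}$ and applying the Borel--Cantelli lemma gives
\[
\sup_z|p_t(z)-u_{s_3}(z)|=O\!\left(\frac{\log t}{\sqrt t}\right)\quad\text{almost surely.}
\]
This controls both the coverage and the size of the sets, even if the model never stabilizes.

\subsection{Group-conditional and localized coverage}\label{sec:local}

The discussion in \cite{clb26} asks whether guarantees that condition on the test features can accommodate evolving scores. For partitions and for randomized localization, the cascade allows this without any loss of exactness.

Fix a conditional probability density $h(a\mid x)$ with respect to some $\sigma$-finite measure. At time $t$, draw $A_t\sim h(\cdot\mid X_t)$ and give each point $z=(x,y)$ the weight $w(z)=h(A_t\mid x)$. For example, $A_t$ may be the cell of a partition that contains $X_t$, or a noisy copy of $X_t$ as in \cite{hb25}.

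Given a finite set $S$ and a score $s$, divide $[0,1]$ into consecutive intervals $I_s(z;S)$, one for each $z\in S$. The intervals are arranged in decreasing order of $\succ_s$ and have lengths proportional to $w(z)$. The \emph{localized cascade} replaces Steps 1 and 2 by the following rule. At level $k\ge J_t$, let $S=B_k\cup\{W_k\}$ and use a fresh uniform variable $V_{t,k}$ to draw $\xi_k$ uniformly from $I_{s_k}(W_k;S)$. If $k>J_t$, let $W_{k-1}$ be the point $z\in S$ with $\xi_k\in I_{s_{k-1}}(z;S)$. If $k=J_t$, output $p_t=\xi_k$. Step 3 is unchanged, and constant weights give back the original method.

\begin{theorem}[Localized coverage]\label{thm:local}
Under the conditions of Theorem~\ref{thm:main}, the localized cascade satisfies
\[
p_t\mid(A_t,p_1,\dots,p_{t-1})\ \sim\ \Unif\qquad\text{for every }t\le n.
\]
Thus its errors are i.i.d.\ $\mathsf{Bernoulli}(\alpha)$, and $\P(Z_t\in\mc C_t\mid A_t)=1-\alpha$.
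\end{theorem}

\section{Accuracy guarantees under stability conditions}\label{sec:stability}

The bound of Theorem~\ref{thm:sandwich} is governed by the smallest buffer. We now show that when neighboring models are close, accuracy is governed by the largest. Throughout this section the data are i.i.d.\ and $\alpha$ is fixed. We measure accuracy by the probability of disagreeing with the ideal set of the best-trained model, and we measure the distance between two scores in the same way:
\[
\Dis_t=\P\big(Z_t\in\mc C_t\,\triangle\,\mc C^\star(s_K)\big),\qquad D(s,s')=P\big(\mc C^\star(s)\,\triangle\,\mc C^\star(s')\big).
\]
The benchmark is
\[
e(N)=\E\left|\frac{\mathsf{Binomial}(N,\alpha)}{N}-\alpha\right| .
\]
We have $e(N)\le 1/(2\sqrt N)$, and $\sqrt N\,e(N)\to\sqrt{2\alpha(1-\alpha)/\pi}$ by the central limit theorem. The proof of the next theorem shows that $e(N)$ is exactly the disagreement probability of split conformal prediction~\eqref{eq:split} with $N-1$ calibration points.

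\begin{theorem}[Accuracy of the cascade]\label{thm:accuracy}
Condition on the stopping levels, and let $d_k=\E[D(s_k,s_{k-1})]$. For any learner,
\[
\Dis_t\le e(m_{J_t}+1)+\sum_{k>J_t}\min\left\{d_k,\ \sqrt{\frac{d_k}{m_k+1}}\right\}.
\]
\end{theorem}

A small buffer is therefore harmless if the two models that it connects are close.

\subsection{Results for convergent learners}

\begin{assumption}[Convergence of the score]\label{as:conv}
There is a nonrandom score $s_\star$ such that
\[
\gamma(i):=\sup_{j\ge i}\E\big[D\big(s(\cdot\,;Z_1,\dots,Z_j),\,s_\star\big)\big]\to0\quad\text{as }i\to\infty .
\]
\end{assumption}

The learner may depend on the order of the data. Convergence to $s_\star$ in the pairwise-comparison sense used in \cite{clb26} is sufficient, by Lemma~\ref{lem:compare} in Appendix~\ref{app:lemmas}.

\begin{theorem}[Full efficiency in one pass]\label{thm:onepass}
Suppose Assumption~\ref{as:conv} holds, and run the one-pass cascade with a sequence satisfying $t^{-1/2}=O(\eta_t)$ and $\gamma(\lfloor t\eta_t/4\rfloor)=o(\eta_t)$. Then
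\[
\Dis_t\le(1+o(1))\,e(t).
\]
Such a sequence always exists. The default $\eta_t=1/\log(t+20)$ qualifies whenever $\gamma(i)=o(1/\log i)$.
\end{theorem}

The model is trained on $t-o(t)$ points and is calibrated, to first order, as though all $t-1$ points had been held out. A split that trains on $t-o(t)$ points has a disagreement probability larger by an unbounded factor. The constant in Theorem~\ref{thm:onepass} cannot be improved, even for a score known in advance and even if independence is not required.

\begin{proposition}[Optimality of the constant]\label{prop:lower}
Consider any method with $\P(Z_t\notin\mc C_t)=\alpha$ under every i.i.d.\ law. For every fixed score $s$ and every $P$ under which $s(Z)$ has no atoms,
\[
\P\big(Z_t\in\mc C_t\,\triangle\,\mc C^\star(s)\big)\ge e(t).
\]
\end{proposition}

\subsection{Results under quantitative algorithmic stability}

For stable symmetric learners, the geometric cascade competes with the model trained on the entire history.

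\begin{assumption}[Stability]\label{as:stab}
The score $s(\cdot\,;L)$ does not depend on the order of $L$, and for some $c\ge1$,
\[
\E\big[D\big(s(\cdot\,;Z_1,\dots,Z_i),\,s(\cdot\,;Z_1,\dots,Z_j)\big)\big]\le c\,\frac{i-j}{i}\qquad\text{for all }0\le j<i .
\]
\end{assumption}

By the triangle inequality and $D\le 1$, a leave-one-out bound of $c_0/i$ for the case $j=i-1$ implies this inequality with $c=2\max\{c_0,1\}$.

\begin{theorem}[Competing with the fully trained model]\label{thm:geo}
Under Assumption~\ref{as:stab}, the geometric cascade satisfies, for every $t\ge1$,
\[
\P\Big(Z_t\in\mc C_t\,\triangle\,\mc C^\star\big(s(\cdot\,;Z_{<t})\big)\Big)\le\big(6+\log_2(ct)\big)\sqrt{c/t}.
\]
\end{theorem}

For a holdout set of size $m$, the corresponding bound is of order $m/t+m^{-1/2}$, which is at best $t^{-1/3}$.

\section{The limits of the original training trajectory}\label{sec:barrier}

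Cascade-CP trains auxiliary models on reordered streams. We now show that something is necessarily lost without this freedom. Call a procedure a \emph{trajectory method} if the law of $(p_1,\dots,p_t)$ given the data depends on the learner only through the functions $s(\cdot\,;Z_{<1}),\dots,s(\cdot\,;Z_{<t})$. Such a method may store all the data and all checkpoints, evaluate any checkpoint anywhere, and randomize. Rolling-CP is an example.

\begin{theorem}[Trajectory methods must lag]\label{thm:barrier}
Suppose a trajectory method satisfies~\eqref{eq:goal-p} for every learner and every i.i.d.\ law. Fix $P$ and a score $f$ such that $f(Z)$ has no atoms. Let
\[
\varepsilon=\sup_{t>n}\E|p_t-u_f(Z_t)|,
\]
computed for the learner that always returns $f$. Then for \emph{every} learner that returns $f$ on lists of length less than $n$, and every $j\ge1$,
\[
\E|p_{n+j}-u_f(Z_{n+j})|\le(2j-1)\,\varepsilon .
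\]
\end{theorem}

If the method has root-$n$ accuracy for a fixed score, then for $j=o(\sqrt n)$ steps its p-values keep following the obsolete score $f$, however much the model has improved. The cascade has no such delay.

\begin{proposition}[The cascade responds promptly]\label{prop:jump}
Let the data be i.i.d., and let the learner return a fixed score $f$ on lists of length less than $n$ and a fixed score $f'$ on all other lists. The geometric cascade satisfies
\[
\E|p_{n+j}-u_{f'}(Z_{n+j})|\le 2n^{-1/2}+12\,j^{-1/3}\qquad\text{for all }j\ge1 .
\]
If $f'=f$, the second term can be dropped.
\end{proposition}

The number of steps that the cascade needs to adopt a new model to a given accuracy is thus bounded as $n\to\infty$.

\section{Discussion}\label{sec:discussion}

Exactly independent errors do not require refitting the model for each candidate response, nor do they require dividing the data between training and calibration. One update per observation suffices, and for convergent learners the loss in calibration accuracy is of lower order.

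The method has costs. It is randomized, it stores the data, and it changes the order of training, although not the law of the training stream. Once the buffers have been scored, a candidate response needs one evaluation of each model. Rescoring the buffers after an update can take up to $2t$ evaluations, shared by all candidates. For comparison, rolling-CP evaluates $t-1$ checkpoints for each candidate. Our results are theoretical, and we have not studied the method numerically.

Several questions remain open. We do not treat temporally dependent streams, which were also raised in \cite{clb26}. Theorem~\ref{thm:local} does not give simultaneous coverage over overlapping groups. We also do not know whether the logarithmic factor in Theorem~\ref{thm:geo}, or the logarithmic number of models, is necessary.

\appendix

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:sandwich}}

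We may assume that $m_k\ge1$ for all $k\ge J_t$, since otherwise $\varepsilon_t=\infty$. Put
\[
\epsilon_k=\sqrt{\frac{\log(4K/\delta)}{2m_k}},\qquad\text{so that}\qquad \varepsilon_t=2\sum_{k\ge J_t}\epsilon_k .
\]
By properties (a) and (b) in the proof of Theorem~\ref{thm:main}, the values of $u_{s_k}$ on $B_k$ form an i.i.d.\ uniform sample. For $k>J_t$, so do the values of $u_{s_{k-1}}$ on $B_k$.

The Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart90} states that the empirical distribution function of $m$ i.i.d.\ uniform variables is within $\epsilon$ of the identity on $[0,1]$, except with probability at most $2e^{-2m\epsilon^2}$. We apply it to these at most $2K$ samples, with tolerance $\epsilon_k$ at level $k$. All the bounds hold together with probability at least $1-\delta$, and we work on this event.

Run the step from an arbitrary $z$. At level $k$ let $r=\rank_{s_k}(W_k;B_k)$ and $x=u_{s_k}(W_k)$. By monotonicity,
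\begin{equation}\label{eq:count}
\#\{z'\in B_k:u_{s_k}(z')<x\}\le r-1\le\#\{z'\in B_k:u_{s_k}(z')\le x\},
\end{equation}
so $|x-(r-1)/m_k|\le\epsilon_k$.

If $k>J_t$, then $y=u_{s_{k-1}}(W_{k-1})$ is the $r$-th smallest value of $u_{s_{k-1}}$ on $B_k\cup\{W_k\}$. Hence~\eqref{eq:count} also holds with $(s_{k-1},y)$ in place of $(s_k,x)$, and $|x-y|\le2\epsilon_k$.

If $k=J_t$, then $p_t(z)$ and $(r-1)/m_k$ both lie in $[\frac{r-1}{m_k+1},\frac r{m_k+1}]$. This interval has length at most $1/(2\sqrt{m_k})\le\epsilon_k$, so $|p_t(z)-x|\le2\epsilon_k$.

Summing over levels proves the uniform bound, and the inclusions follow. The last claim holds because $u_{s_K}(Z_t)$ is uniform given the past. \qed

\subsection{Proof of Theorem~\ref{thm:local}}

We use a weighted form of Lemma~\ref{lem:exchange}.

\begin{lemma}\label{lem:weighted}
Let $B$ be an i.i.d.\ sample of size $m$, and let $W$ be independent of $B$ with density $w$ with respect to $P$. Put $S=B\cup\{W\}$ and fix scores $s,s'$. Then:
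\begin{itemize}
\item[(i)] $S$ has density $\sum_{z\in S}w(z)/(m+1)$ with respect to an i.i.d.\ sample of size $m+1$, and $\P(W=z\mid S)$ is proportional to $w(z)$ for $z\in S$;
\item[(ii)] a uniform draw $\xi$ from $I_s(W;S)$ is $\Unif$ and independent of $S$;
\item[(iii)] the point $W'$ with $\xi\in I_{s'}(W';S)$ satisfies $(S\setminus\{W'\},W')\eqd(B,W)$.
\end{itemize}
\end{lemma}

First let the data be i.i.d. We repeat the induction in the proof of Theorem~\ref{thm:main}, with the first line of~\eqref{eq:fields} replaced by
\[
\mc G_k(t+1)=\mc G_k(t)\vee\sigma(A_t,W_{k-1},V_{t,1},\dots,V_{t,k-1}),\qquad k>J_t .
\]
The second line is unchanged, so $A_t$ is not recorded at levels $k\le J_t$. Property (a) follows as before. In place of~\eqref{eq:fresh}, we show that $(A_t,W_k)$ has the law of $(A_t,Z_t)$ and is independent of $\mc G_k(t)\vee\sigma(B_k)$.

This holds for $k=K$. Suppose it holds for some $k>J_t$. Given $\mc G_k(t)$ and $A_t$, the buffer $B_k$ is an i.i.d.\ sample. By Bayes' rule, $W_k$ is an independent point whose density is proportional to $h(A_t\mid x)$. Lemma~\ref{lem:weighted}(iii) shows that the updated buffer and $W_{k-1}$ have the same conditional joint law. This gives (b) for level $k$ at time $t+1$, and the claim for $k-1$.

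At level $J=J_t$, let $S=B_J\cup\{W_J\}$. The marginal law of $W_J$ is $P$, so $S$ is an i.i.d.\ sample independent of $\mc G_J(t)$. By Lemma~\ref{lem:weighted}(ii), $p_t$ is uniform and independent of $\mc G_J(t)\vee\sigma(A_t,S)$. This gives (b) for all $k\le J$ and proves the theorem for i.i.d.\ data.

For exchangeable data, apply Lemma~\ref{lem:poly} to
\[
g(z_1,\dots,z_t)=\E\big[\phi(A_t,p_1,\dots,p_{t-1})\,(\ind\{p_t\le\alpha\}-\alpha)\big],
\]
where $\phi$ is any bounded measurable function and the expectation is over the randomness of the method run on $z_1,\dots,z_t$. \qed

\section{Proofs for Sections~\ref{sec:stability} and~\ref{sec:barrier}}

We use two standard bounds for a sum $M$ of independent Bernoulli variables with $\E M=\mu$:
\begin{equation}\label{eq:bern}
\P(M<\mu/2)\le e^{-\mu/8},\qquad
\E\frac1{M+1}=\int_0^1\E[x^M]\,dx\le\int_0^1e^{-\mu(1-x)}\,dx\le\frac1\mu .
\end{equation}
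For $M\sim\mathsf{Binomial}(t-1,q)$, evaluating the first integral gives $\E[1/(M+1)]\le1/(tq)$.

\subsection{Proof of Theorem~\ref{thm:accuracy}}

Write $J=J_t$ and $E_k=\ind\{u_{s_k}(W_k)\le\alpha\}$. Then
\[
\Dis_t=\P\big(E_K\ne\ind\{p_t\le\alpha\}\big)\le\P\big(E_J\ne\ind\{p_t\le\alpha\}\big)+\sum_{k>J}\P(E_k\ne E_{k-1}).
\]
Fix $k\ge J$ and condition on $\mc G_k(t)$. By (b), \eqref{eq:fresh} and Lemma~\ref{lem:exchange}, the set $S=B_k\cup\{W_k\}$ is an i.i.d.\ sample of size $N=m_k+1$, and the rank $r$ of $W_k$ is uniform and independent of $S$. Let $T=\#\{z\in S:u_{s_k}(z)\le\alpha\}$. These $T$ points are the largest in $S$ under $s_k$, so $E_k=\ind\{r\le T\}$.

For $k>J$, define $T'$ in the same way from $s_{k-1}$. Then $E_{k-1}=\ind\{r\le T'\}$, and the conditional probability of $E_k\ne E_{k-1}$ is $\E|T-T'|/N$. The difference $T-T'$ is a sum of $N$ independent copies of
\[
\ind\{u_{s_k}(Z)\le\alpha\}-\ind\{u_{s_{k-1}}(Z)\le\alpha\}.
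\]
This variable has mean zero, and its first absolute moment and its variance both equal $D=D(s_k,s_{k-1})$. Hence $\E|T-T'|/N\le\min\{D,\sqrt{D/N}\}$. The right side is concave in $D$, so Jensen's inequality gives the stated term.

For $k=J$, the p-value is uniform and independent of $S$, and $E_J=\ind\{p_t\le T/N\}$ almost surely. The probability of $E_J\ne\ind\{p_t\le\alpha\}$ is therefore $\E|T/N-\alpha|=e(N)$. \qed

\subsection{Proof of Theorem~\ref{thm:onepass}}

We average the bound of Theorem~\ref{thm:accuracy} over the stopping levels, noting that $J_t$ is independent of $(m_1,m_2,m_3)$. For $t\ge2$, let
\[
\mu=\E m_1=\E m_3=\sum_{i<t}\eta_i\ge t\eta_t/2 .
\]
We also have $\E m_2\ge\mu$ and $\E m_2=(1-o(1))t$.

\emph{The exchange at level 3.} By~\eqref{eq:lists}, the lists $L_2$ and $L_3$ are i.i.d.\ sequences, each of length at least $m_1$. The triangle inequality through $s_\star$ gives $d_3\le2\gamma(m_1)$. Since $\gamma\le1$ is nonincreasing, \eqref{eq:bern} and the hypotheses on $\eta_t$ yield
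\[
\E\gamma(m_1)\le\gamma(\lfloor t\eta_t/4\rfloor)+e^{-\mu/8}=o(\eta_t).
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:bern},
\[
\E\sqrt{\frac{d_3}{m_3+1}}\le\sqrt{\frac{2\,\E\gamma(m_1)}{\mu}}=o(t^{-1/2}).
\]

\emph{The terms that occur only when $J_t\ne2$.} These are the calibration terms at levels 1 and 3 and the exchange at level 2. Each occurs with probability $\eta_t$ and is at most $(m_k+1)^{-1/2}$ for the relevant $k$. Together they contribute at most $3\eta_t\mu^{-1/2}\le3\sqrt{2\eta_t/t}=o(t^{-1/2})$.

\emph{The calibration term at level 2.} Let $\kappa=\sqrt{2\alpha(1-\alpha)/\pi}$. By~\eqref{eq:bern}, $m_2\ge\E m_2/2$ except with exponentially small probability. Since $\sqrt N e(N)\to\kappa$,
\[
\E\,e(m_2+1)\le(\kappa+o(1))\,\E\big[(m_2+1)^{-1/2}\big]+o(t^{-1/2})\le(\kappa+o(1))\,t^{-1/2}.
\]
Adding the three contributions proves the bound.

To construct a suitable sequence, choose $t_3<t_4<\cdots$ with $t_l\ge l^2$ and $\gamma(\lfloor t_l/(4l)\rfloor)\le l^{-2}$. Set $\eta_t=1/l$ for $t_l\le t<t_{l+1}$, and $\eta_t=1/3$ for $t<t_3$. Then for $t\ge t_3$ we have $\eta_t\ge t^{-1/2}$ and $\gamma(\lfloor t\eta_t/4\rfloor)\le\eta_t^2$. The claim about the default sequence follows from $\log(t\eta_t/4)\sim\log t$. \qed

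\subsection{Proof of Proposition~\ref{prop:lower}}

Condition on the multiset of $Z_1,\dots,Z_t$. By Lemma~\ref{lem:poly}, the conditional probability of $Z_t\notin\mc C_t$ is $\alpha$. The conditional probability of $Z_t\notin\mc C^\star(s)$ is $T/t$, where $T=\#\{i\le t:u_s(Z_i)\le\alpha\}\sim\mathsf{Binomial}(t,\alpha)$. The two events therefore differ with conditional probability at least $|T/t-\alpha|$. Taking expectations gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:geo}}

We again average Theorem~\ref{thm:accuracy} over the stopping levels. Since $m_k\sim\mathsf{Binomial}(t-1,2^{-k})$, the calibration term contributes at most
\begin{equation}\label{eq:geo-cal}
\sum_{k\ge1}2^{-k}\cdot\tfrac12\,(t2^{-k})^{-1/2}\le2t^{-1/2}.
\end{equation}

Let $k\ge2$. The list $L_k$ consists of the points of $L_{k-1}$ and $B_{k-1}$. Given the stopping levels, $L_{k-1}$ is i.i.d.\ by~\eqref{eq:lists}, and $B_{k-1}$ is an independent i.i.d.\ sample by (a) and (b). Assumption~\ref{as:stab} therefore gives $d_k\le c\,m_{k-1}/M_k$, where $M_k=m_1+\dots+m_{k-1}$ and $0/0=0$.

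Given $(M_k,m_k)$, the count $m_{k-1}$ is binomial with $M_k$ trials and success probability $2^{1-k}/(1-2^{1-k})\le2^{2-k}$. Hence
\[
\E d_k\le c\,2^{2-k},\qquad \E\frac{d_k}{m_k+1}\le c\,2^{2-k}\cdot\frac{2^k}{t}=\frac{4c}t .
\]
So level $k$ contributes at most $\min\{c\,2^{2-k},2\sqrt{c/t}\}$.

Let $k_0=1+\lceil\log_2\sqrt{ct}\,\rceil$. We use the second bound for $2\le k\le k_0$ and the first for $k>k_0$. The total is at most $2k_0\sqrt{c/t}\le(4+\log_2(ct))\sqrt{c/t}$. Adding~\eqref{eq:geo-cal} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:barrier}}

Let $s$ be the given learner. Fix $j\ge1$ and a Borel set $E\subseteq[0,1]^{n+j}$. Let $\Delta(z_1,\dots,z_{n+j})$ be the probability that $(p_1,\dots,p_{n+j})\in E$ on these data under $s$, minus the same probability under the constant learner $f$.

Fix a prefix $\mathbf z=(z_1,\dots,z_n)$. Consider the hybrid learner that returns $s(\cdot\,;L)$ if $L$ begins with $\mathbf z$, and returns $f$ otherwise. Its trajectory is that of $s$ on streams that begin with $\mathbf z$, and is constantly $f$ on all other streams. Both the hybrid learner and the constant learner yield i.i.d.\ uniform p-values. Subtracting the two probabilities of $E$, we obtain for every finitely supported $Q$
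\[
Q^n(\{\mathbf z\})\int\Delta(\mathbf z,\cdot)\,dQ^j=0 .
\]
The integral vanishes whenever $Q$ charges every point of $\mathbf z$. Mixing an arbitrary finitely supported $Q$ with a vanishing mass on those points shows that it vanishes for all such $Q$. By Lemma~\ref{lem:poly}, the symmetrization of $\Delta$ in its last $j$ arguments is zero.

Consequently, for i.i.d.\ data from $P$, the joint law of
\[
(p_1,\dots,p_{n+j})\quad\text{and the multiset of }Z_{n+1},\dots,Z_{n+j}
\]
is the same under $s$ as under the constant learner. The sum
\[
R_j=\sum_{i=1}^j\big(p_{n+i}-u_f(Z_{n+i})\big)
\]
is a function of these quantities. Under the constant learner $\E|R_j|\le j\varepsilon$, so the same bound holds under $s$. With $R_0=0$, we conclude that
\[
\E|p_{n+j}-u_f(Z_{n+j})|=\E|R_j-R_{j-1}|\le(2j-1)\,\varepsilon .
\]
This is the claimed bound. \qed

\subsection{Proof of Proposition~\ref{prop:jump}}

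Let $t=n+j$, so that the top score is $f'$, and put $x_k=t2^{-k}$. We have $d_k=0$ unless $|L_{k-1}|<n$, that is, unless $\sum_{l\ge k-1}m_l\ge j$. By Markov's inequality this event has probability at most $4x_k/j$. Since $d_k\le1$, level $k$ contributes at most $\min\{4x_k/j,\,x_k^{-1/2}\}$ to the averaged bound of Theorem~\ref{thm:accuracy}.

Splitting the sum at $x_k=j^{2/3}$ gives two geometric series, with sums at most $8j^{-1/3}$ and $4j^{-1/3}$. Together with~\eqref{eq:geo-cal}, this gives $\Dis_t\le2n^{-1/2}+12j^{-1/3}$ for every $\alpha$. The integral of $\Dis_t$ over $\alpha\in(0,1)$ equals $\E|p_t-u_{f'}(Z_t)|$. If $f'=f$, every $d_k$ is zero. \qed

\section{Additional results and extensions}

\subsection{Accuracy of the localized cascade}

\begin{proposition}\label{prop:local}
Let the data be i.i.d., and condition on the stopping levels and on $A_t=a$. Let $P_a$ be the conditional law of $Z_t$, and suppose that $w=dP_a/dP\le\Lambda$. Define $u_s$, $\mc C^\star$, $D$, $d_k$ and $\Dis_t$ with $P_a$ as the law of the test point. Then the localized cascade satisfies
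\[
\Dis_t\le\sqrt{\frac{\Lambda\,\alpha(1-\alpha)}{m_{J_t}+1}}+\sum_{k>J_t}\sqrt{\frac{\Lambda\,d_k}{m_k+1}} .
\]
\end{proposition}

\begin{proof}
We use the decomposition in the proof of Theorem~\ref{thm:accuracy}. At level $k$, condition on $\mc G_k(t)$. Put $g=\ind\{u_{s_k}\le\alpha\}-\ind\{u_{s_{k-1}}\le\alpha\}$ if $k>J_t$, and $g=\ind\{u_{s_k}\le\alpha\}-\alpha$ if $k=J_t$.

Given $S=B_k\cup\{W_k\}$, the variable $\xi_k$ is uniform, so a disagreement at this level has probability $|\sum_Swg|/\sum_Sw$. By Lemma~\ref{lem:weighted}(i), the expectation of this ratio equals $\E|\sum_Swg|/(m_k+1)$ computed for an i.i.d.\ sample $S$. The summands have mean $\int g\,dP_a=0$ and variance at most $\Lambda\int g^2\,dP_a$. The Cauchy--Schwarz and Jensen inequalities give the bound.
\end{proof}

\subsection{Independent errors under feedback}

In active learning and sequential design, the model influences which features are observed next. Exact conformal weights for this setting are known \cite{fannjiang22,prinster24}, but for many rounds they involve a sum over permutations of the data. A single buffer avoids this computation and also gives independent errors, provided that the policy learns from the points that leave the buffer.

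Start with a buffer $B$ that is an i.i.d.\ sample of size $m$ from a reference law $P$. At each step one point is \emph{released}. Let $\mc G(t)$ be generated by the released points and the p-values before time $t$. Suppose that, given the entire past, $Z_t$ has density $w_t$ with respect to $P$. Suppose also that the known function $w_t$ and the current score $f_t$ are $\mc G(t)$-measurable. In feedback covariate shift, $w_t$ is the ratio of the current feature density to the reference density.

At time $t$, let $S=B\cup\{Z_t\}$ and draw $p_t$ uniformly from $I_{f_t}(Z_t;S)$, using the weights $w_t$. Then, with fresh randomness, release a point $\widetilde Z_t\in S$ chosen with probability proportional to $w_t$. The other $m$ points form the new buffer.

\begin{proposition}\label{prop:feedback}
The values $p_1,p_2,\dots$ are i.i.d.\ $\Unif$. Given $\mc G(t)$ and $p_t$, the released point $\widetilde Z_t$ has density $w_t$ with respect to $P$.
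\end{proposition}

\begin{proof}
Suppose inductively that $B$ is an i.i.d.\ sample independent of $\mc G(t)$. Given $\mc G(t)$, the point $Z_t$ is independent of $B$, so Lemma~\ref{lem:weighted} applies. By part (ii), $p_t$ is uniform and independent of $\mc G(t)\vee\sigma(S)$. By part (i), the law of $\widetilde Z_t$ given $(\mc G(t),S,p_t)$ equals the law of $Z_t$ given $(\mc G(t),S)$.

Hence the law of $(S\setminus\{\widetilde Z_t\},\widetilde Z_t)$ given $(\mc G(t),p_t)$ equals the law of $(B,Z_t)$ given $\mc G(t)$. This proves the claim about $\widetilde Z_t$ and shows that the new buffer is an i.i.d.\ sample independent of $\mc G(t+1)$.
\end{proof}

The learner thus receives one point per step, with exactly the distribution that its policy requested.

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:poly}}

For $x_1,\dots,x_n>0$, apply the hypothesis to $P$ proportional to $\sum_ix_i\delta_{z_i}$. This shows that the polynomial
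\[
\sum_{i_1,\dots,i_n}x_{i_1}\cdots x_{i_n}\,g(z_{i_1},\dots,z_{i_n})
\]
vanishes on the positive orthant, so all of its coefficients are zero. The coefficient of $x_1\cdots x_n$ is the required sum. \qed

\subsection{Proof of Lemma~\ref{lem:weighted}}

List the points of $B$ in random order, followed by $W$. This vector has density $w(z_{m+1})$ with respect to $P^{m+1}$. Averaging over permutations gives (i). Given $S$, the interval $I_s(W;S)$ is then selected with probability equal to its length, so $\xi$ is uniform on $[0,1]$. This is (ii). It follows that $\P(W'=z\mid S)$ is the length of $I_{s'}(z;S)$, which equals $\P(W=z\mid S)$. This is (iii). \qed

\subsection{Comparison of stability notions}

\begin{lemma}\label{lem:compare}
For scores $s,s'$ and independent $Z,Z'\sim P$, let
\[
\nu=\P\big(\ind\{s(Z)>s(Z')\}\ne\ind\{s'(Z)>s'(Z')\}\big).
\]
Then $D(s,s')\le4\sqrt\nu$.
\end{lemma}

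\begin{proof}
If the strict comparisons under $s$ and $s'$ agree in both directions, then $\succ_s$ and $\succ_{s'}$ order $Z$ and $Z'$ in the same way. The two orders therefore disagree with probability at most $2\nu$, which gives $\E|u_s(Z)-u_{s'}(Z)|\le2\nu$.

Fix $x>0$. If $Z\in\mc C^\star(s)\,\triangle\,\mc C^\star(s')$, then either $|u_s(Z)-\alpha|\le x$ or $|u_s(Z)-u_{s'}(Z)|>x$. Hence $D(s,s')\le2x+2\nu/x$, and minimizing over $x$ gives the result.
\end{proof}

\end{document}
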